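\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\title{On the Size of Concept Classes That Are Hard to Teach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\VC}{\mathrm{VC}}
\newcommand{\Ldim}{\mathrm{Ldim}}
\newcommand{\RTD}{\mathrm{RTD}}
\newcommand{\TD}{\mathrm{TD}_{\min}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\begin{abstract}
We study the recursive teaching dimension of finite classes of VC dimension $d$ and Littlestone dimension $L$. The best known upper bound in these parameters is $O(d\log(1+L/d))$. We show that this bound is not optimal, but that the exponent of its logarithm cannot be lowered. For $d^{1/2+\varepsilon}\le\log L\le d^{1-\varepsilon}$, the worst case is $d\log L/\log d$ up to a factor of $O(\log\log d)$. The same holds with $L$ replaced by the logarithm of the number of concepts.
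\end{abstract}

\maketitle

\section{Introduction}

A teaching set for a concept is a set of labeled examples that distinguishes it from the rest of its class. The recursive teaching dimension (RTD) of Zilles, Lange, Holte, and Zinkevich \cite{ZLHZ} measures how large such sets must be when the easiest concepts are taught first. For a class $V$ of VC dimension $d$, Moran, Shpilka, Wigderson, and Yehudayoff \cite{MSWY} bounded it by $O(d2^d\log\log|V|)$. Chen, Cheng, and Tang \cite{CCT} removed the dependence on $|V|$, and Hu, Wu, Li, and Wang \cite{HWLW} obtained $O(d^2)$. Three recent papers \cite{BCIM, CLW, HS} show that the quadratic bound is attained, answering a question of Simon and Zilles \cite{SZ}.

These results leave open how large a class must be before it can be hard to teach. Hanneke and Shaeiri \cite[Theorem 58]{HS} proved that
\begin{equation}\label{Eq_HS}
 \RTD(V)=O\bigl(d\log(1+L/d)\bigr),
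\end{equation}
where $L\le\log|V|$ is the Littlestone dimension. Quadratic RTD therefore requires $\log L=\Omega(d)$. Their example, however, has a domain of size $2^{2^{\Theta(d^2)}}$, which leaves room for replacing the logarithm in \eqref{Eq_HS} by its square root (compare \cite{Stable}). Compton, Pabbaraju, and Zhivotovskiy \cite{CPZ} proved lower bounds of order $\log\log|V|$, but only for a particular greedy algorithm.

We decide both whether \eqref{Eq_HS} is optimal and what the correct exponent of its logarithm is. Once $\log L\ge d^{1/2+\varepsilon}$, the bound can be improved by a factor of $\log d/\log\log d$. In the other direction, we construct classes that come within a factor of $\log\log(L/d)$ of \eqref{Eq_HS}, so the exponent is one. Where both results apply, they differ by a factor of $\log\log d$, which we have not been able to remove.

\subsection{Definitions}

Logarithms are to base two, and $[n]=\{1,\dots,n\}$. A \textit{class} is a nonempty set $V\subseteq\{0,1\}^X$, where $X$ is finite and nonempty. Its VC dimension is $\VC(V)$. A \textit{sample} is a partial function $T$ from $X$ to $\{0,1\}$. We write $|T|$ for the size of its domain and $V[T]$ for the set of concepts in $V$ extending it. The sample is \textit{realized} in $V$ if $V[T]\neq\emptyset$. Let $\TD(V)$ be the least size of a sample $T$ with $|V[T]|=1$. By \cite{DFSZ},
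\[
 \RTD(V)=\max\{\TD(W):\emptyset\neq W\subseteq V\},
\]
and we take this as the definition.

A \textit{tree} is a complete binary tree whose internal nodes carry points of $X$, with the two edges below each node labeled $0$ and $1$. Each branch is thus a sequence of labeled points. The Littlestone dimension $\Ldim(V)$ is the largest depth of a tree in which every branch agrees with some member of $V$. It is zero exactly when $|V|=1$.

For a finite sequence $P$ of points, let $\dist_P(f,g)$ be the number of its terms, counted with multiplicity, on which $f$ and $g$ differ. The \textit{ball} of radius $r$ about $f$ is
\[
 V(P,f,r)=\{g\in V:\dist_P(f,g)\le r\}.
\]

We use three standard facts about a class $V$ with $\VC(V)\le d$, where $d\ge1$.

\begin{itemize}
 \item[(F1)] $V$ has at most $\sum_{i\le d}\binom yi$ restrictions to a set of $y$ points \cite{Sauer}.
 \item[(F2)] There is an absolute integer $K\ge20$ with the following property \cite{VC}. For every $g\in V$ and every nonempty finite sequence $P$, there is a sequence $Q$ of length $Kd$ such that, for all $h\in V$,
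 \[
  \frac{\dist_P(g,h)}{|P|}\le\frac{\dist_Q(g,h)}{|Q|}+\frac1{400}.
 \]
 \item[(F3)] Some deterministic online predictor makes at most $\Ldim(V)$ mistakes on every sequence labeled by a member of $V$ \cite{Lit}.
\end{itemize}

\subsection{Teaching and the Size of a Class}

Let $R(d,L)$ be the largest RTD of a class with $\VC(V)\le d$ and $\Ldim(V)\le L$. Define $R'(d,L)$ in the same way, using the stronger condition $|V|\le2^L$.

\begin{thm}\label{Thm_Main}
 For every $\varepsilon>0$ there are $c,C>0$ such that, if $d$ is sufficiently large and $d^{1/2+\varepsilon}\le\log L\le d^{1-\varepsilon}$, then
 \[
  c\,\frac{d\log L}{\log d}\le R'(d,L)\le R(d,L)\le C\,\frac{d\log L}{\log d}\log\log d.
 \]
\end{thm}

The upper bound follows from Theorem \ref{Thm_Upper}, applied with $\varepsilon/2$, and the lower bound follows from Theorem \ref{Thm_Lower}. Each holds in a wider range than the one above.

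\section{Basic Properties of Balls and Codes}

All classes in this section have VC dimension at most $d$. We first show that a tree gives a lower bound on the Littlestone dimension even if its branches are only approximately realized. The encoding in the proof is that of Ben-David, P\'al, and Shalev-Shwartz \cite{BPS}.

\begin{lem}\label{Lem_Tree}
 Suppose that every branch of a tree of depth $D\ge1$ agrees with some member of $V$ in all but at most $D/10$ positions. Then $\Ldim(V)>D/10$.
\end{lem}

\begin{proof}
 Given a branch, choose such a concept $f$. Record the positions at which $f$ disagrees with the branch. Then run the predictor of (F3) on the points of the branch, labeled by $f$, and record the positions of its mistakes. These two sets determine the branch: at each step the earlier labels determine the next point and the prediction, the second set gives the value of $f$, and the first gives the label of the branch. If $\Ldim(V)\le D/10$, we obtain
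 \[
  2^D\le\Bigl(\sum_{i\le D/10}\binom Di\Bigr)^2\le2^{0.94D},
 \]
 which is impossible.
\end{proof}

The next lemma says that $O(d)$ examples suffice to halve the Littlestone dimension. This alone gives a bound of the same kind as \eqref{Eq_HS}. What we need is that the conclusion survives a perturbation of the labels.

\begin{lem}\label{Lem_Ball}
 For every integer $B\ge0$ there are $f\in V$ and a sequence $P$ of length $BKd$ such that
 \[
  \Ldim\bigl(V(P,f,d/20^B)\bigr)\le2^{-B}\,\Ldim(V).
 \]
\end{lem}

\begin{proof}
 The case $B=0$ is trivial. Suppose $P$ and $f$ work for $B$. Put $r=d/20^B$, $W=V(P,f,r)$, and $\lambda=\Ldim(W)$. It suffices to find $g\in V$ and a sequence $Q$ of length $Kd$ with $\Ldim(V(PQ,g,r/20))\le\lambda/2$, where $PQ$ is the concatenation. Assume instead that all these balls have Littlestone dimension at least $k=\lfloor\lambda/2\rfloor+1$.

 We build a tree of depth $D=20k$ in twenty rounds. After round $j$, the tree has depth $jk$, and each branch has a concept $g\in V$ that satisfies $\dist_P(f,g)\le jr/20$ and disagrees with the branch in at most $jD/200$ positions. Initially take $g=f$.

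 To extend a branch, apply (F2) to its concept $g$ and its sequence of points, obtaining $Q$. (In the first round $Q$ is arbitrary.) Attach a tree of depth $k$ all of whose branches are realized in $V(PQ,g,r/20)$. A concept $g'$ in this ball differs from $g$ on at most a fraction $r/(20Kd)\le1/400$ of $Q$, hence in at most $D/200$ positions of the old branch. Also $\dist_P(g,g')\le r/20$, so both conditions are maintained.

 After round twenty, every branch agrees with a member of $W$ in all but at most $D/10$ positions. Lemma \ref{Lem_Tree} gives $\lambda>2k$, a contradiction.
\end{proof}

Our second measure of progress is a weighted count of patterns. It is an adaptive form of the growth conditions used in \cite{CCT, HWLW}.

\begin{defn}
 A \textit{code} for $V$ is a set $\mathcal T$ of samples realized in $V$, any two of which give opposite labels to some point. Its \textit{support} $Y$ is the union of their domains. For $0<\gamma\le1$, its \textit{value} is
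 \[
  e^{-\gamma|Y|}\sum_{T\in\mathcal T}2^{-|T|/2}.
 \]
 Let $\Phi_\gamma(V)$ be the largest value of a code for $V$, and put $k_\gamma=2d\log(1/\gamma)+2$.
\end{defn}

Passing to a subclass cannot increase $\Phi_\gamma$.

\begin{lem}\label{Lem_Code}
 We have $1\le\Phi_\gamma(V)\le\gamma^{-d}$. Moreover, some code of value at least $\Phi_\gamma(V)/2$ consists of samples of size at most $k_\gamma$.
\end{lem}

\begin{proof}
 The empty sample forms a code of value $1$. Distinct members of a code extend to distinct restrictions of $V$ to $Y$, so (F1) gives
 \[
  |\mathcal T|\le\sum_{i\le d}\binom{|Y|}i\le\gamma^{-d}(1+\gamma)^{|Y|}\le\gamma^{-d}e^{\gamma|Y|}.
 \]
 This proves the upper bound. It also shows that samples of size greater than $k_\gamma$ contribute at most $\gamma^{-d}2^{-k_\gamma/2}=1/2$ to the value. Delete them from an optimal code.
\end{proof}

\section{Short Teaching Sets}

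This section is devoted to the following bound.

\begin{thm}\label{Thm_Upper}
 Fix $0<\varepsilon\le1/2$. If $\VC(V)\le d$ and $\Ldim(V)\le L$, where $d\ge4$ and $L\ge1$, then
 \[
  \RTD(V)=O_\varepsilon\Bigl(\frac{d\log L}{\log d}\log\log d+d^{3/2+\varepsilon}\Bigr).
 \]
\end{thm}

By Lemma \ref{Lem_Ball}, fixing the labels on $O(d\log d)$ points divides the Littlestone dimension by a power of $d$. We will force these labels, after a small perturbation, with only $O(d\log\log d)$ examples on average. Competing concepts that change few of the labels and those that change many are excluded separately.

\begin{defn}
 A sample $T\subseteq g$ \textit{isolates $g$ on $P$ within distance $\sigma$} in $V$ if no $h\in V[T]$ satisfies $0<\dist_P(g,h)\le\sigma$.
\end{defn}

The next proof extends samples by undecided points, allowing small perturbations, until a count of patterns stops the process. Arguments of this kind appear in \cite{Gui, HWLW}.

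\begin{lem}\label{Lem_Near}
 Let $\beta,\Delta,\sigma$ be positive integers, and put $\gamma=1/(20\beta)$ and $w=6(\Delta+1)$. For every $f\in V$ and every sequence $P$ of length $\beta d$, one of the following holds:
 \begin{itemize}
  \item[(i)] $\Phi_\gamma(V[f|_P])\le2^{-\Delta}\Phi_\gamma(V)$.
  \item[(ii)] Some $g\in V(P,f,w\sigma)$ is isolated on $P$ within distance $\sigma$ in $V$ by a sample of size at most $k_\gamma+w+d$.
 \end{itemize}
\end{lem}

\begin{proof}
 Assume that (ii) fails. We construct codes $\mathcal T_0,\dots,\mathcal T_w$ for $V$. Each $T\in\mathcal T_i$ will have size at most $k_\gamma+i$ and a witness $g_T\in V[T]$ with $\dist_P(f,g_T)\le i\sigma$. Obtain $\mathcal T_0$ by applying Lemma \ref{Lem_Code} to $V[f|_P]$, and take its witnesses in that class.

 Let $i<w$ and $T\in\mathcal T_i$. Let $F_T$ be the set of points of $P$ on which $g_T$ differs from some $h\in V[T]$ with $\dist_P(g_T,h)\le\sigma$. The sample $T\cup g_T|_{F_T}$ isolates $g_T$ on $P$ within distance $\sigma$. Since (ii) fails, $|F_T|>d$. Hence $\beta$ independent uniform terms of $P$ meet $F_T$ with probability at least $1-(1-1/\beta)^\beta>1/2$. We may therefore fix a set $U$ of at most $\beta$ points such that the samples with $F_T\cap U\ne\emptyset$ carry at least half of $\sum_{T\in\mathcal T_i}2^{-|T|/2}$.

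 For each such $T$, choose $x\in F_T\cap U$, and note that $x$ is not in the domain of $T$. Replace $T$ by its two extensions to $x$. One has witness $g_T$, and the other has a witness within distance $\sigma$ of $g_T$. This defines $\mathcal T_{i+1}$. The support grows by at most $\beta$, so the value is multiplied by at least
 \[
  \frac{1+\sqrt2}2\,e^{-1/20}>2^{1/6}.
 \]
 Thus $\Phi_\gamma(V)\ge2^{w/6}\,\Phi_\gamma(V[f|_P])/2$, which is (i).
\end{proof}

For distant competitors we use a much smaller value of $\gamma$. The resulting sample is longer, but it serves many applications of Lemma \ref{Lem_Near} at once.

\begin{lem}\label{Lem_Far}
 Let $\Delta$ be a positive integer, let $W$ be a subclass of $V$, and let $U\subseteq X$ satisfy $|U|\le1/\gamma$. If $\Phi_\gamma(W)\ge2^{-\Delta}\Phi_\gamma(V)$, then there is a sample $T$ realized in $W$ such that $|T|\le k_\gamma$ and the restriction of $V[T]$ to $U$ has VC dimension at most $2\Delta+5$.
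\end{lem}

\begin{proof}
 Take the code for $W$ given by Lemma \ref{Lem_Code}. If none of its members works, then for each member $T$ the class $V[T]$ shatters a set of $2\Delta+6$ points of $U$. Replace $T$ by all its extensions to that set. The result is a code for $V$ of value at least
 \[
  e^{-1}\,2^{\Delta+3}\,\Phi_\gamma(W)/2>\Phi_\gamma(V),
 \]
 a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Upper}]
 The hypotheses pass to subclasses, so it suffices to bound $\TD(V)$. By the $O(d^2)$ bound of \cite{HWLW}, we may assume that $d$ is large in terms of $\varepsilon$. Put
 \begin{gather*}
  B=\lfloor(\varepsilon/5)\log d\rfloor,\qquad m=BKd,\qquad s=\lceil\log d\rceil,\qquad \Delta=\lceil d^{1/2-2\varepsilon/3}\rceil,\\
  \sigma=\lceil BK(2\Delta+5)\ln(m+1)\rceil,\qquad w=6(\Delta+1),\\
  \gamma=\frac1{20BK},\qquad\gamma'=\frac1{sm}.
 \end{gather*}
 Since $w\sigma=O(d^{1-4\varepsilon/3}\log^2d)$, we have
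 \begin{equation}\label{Eq_Radius}
  w\sigma\le d^{1-\varepsilon}\le d/20^B.
 \end{equation}
 We shrink the class in phases. A phase starts with a class $V_0$, performs $s$ steps, and then chooses a sample $S$. The next phase starts with $V_0[S]$.

 \textit{The steps.} For $0\le j<s$, apply Lemma \ref{Lem_Ball} to $V_j$ to get $P_j$ and $f_j$. Then apply Lemma \ref{Lem_Near} to $V_j$ with $\beta=BK$. If (i) holds, call the step \textit{expensive}, and put $g_j=f_j$ and $T_j=f_j|_{P_j}$. Otherwise let $g_j$ and $T_j$ be the concept and sample given by (ii). In both cases $T_j$ isolates $g_j$ on $P_j$ within distance $\sigma$ in $V_j$. Set
 \[
  V_{j+1}=V_j[T_j\cup g_j|_{P_j}].
 \]
 By \eqref{Eq_Radius}, this class lies in the ball given by Lemma \ref{Lem_Ball}. Hence $\Ldim(V_{j+1})\le2^{-B}\Ldim(V_j)$.

 \textit{The sample.} If $\Phi_{\gamma'}(V_s)<2^{-\Delta}\Phi_{\gamma'}(V_0)$, call the phase \textit{expensive}, and let $S$ be the union of all the $T_j$ and $g_j|_{P_j}$. Then $V_0[S]=V_s$.

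 Otherwise apply Lemma \ref{Lem_Far} to $V_s\subseteq V_0$, with $\gamma'$ in place of $\gamma$ and with $U$ the set of points in $P_0,\dots,P_{s-1}$. Let $T$ be the resulting sample. For each $j$, the class $V_0[T]$ has at most $(m+1)^{2\Delta+5}$ restrictions to $P_j$. A restriction at distance greater than $\sigma$ from $g_j$ agrees with $g_j$ on $d$ independent uniform terms of $P_j$ with probability less than
 \[
  e^{-\sigma d/m}\le(m+1)^{-(2\Delta+5)}.
 \]
 So there is a set $Q_j$ of at most $d$ points of $P_j$ such that every $h\in V_0[T]$ agreeing with $g_j$ on $Q_j$ has $\dist_{P_j}(g_j,h)\le\sigma$. Let
 \[
  S=T\cup\bigcup_{j<s}\bigl(T_j\cup g_j|_{Q_j}\bigr).
 \]
 Every member of the nonempty class $V_s[T]$ extends $S$. Conversely, suppose $h\in V_0[S]$ and $h\in V_j$. Then $\dist_{P_j}(g_j,h)\le\sigma$, so isolation forces this distance to be zero, and $h\in V_{j+1}$. By induction, $V_0[S]\subseteq V_s$.

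 \textit{The cost.} Each phase divides the Littlestone dimension by at least $2^{Bs}$. After $\lfloor\log L/(Bs)\rfloor+1$ phases one concept remains, and the union of the samples $S$ teaches it in $V$.

 A phase uses at most
 \[
  s(k_\gamma+w+2d)+k_{\gamma'}=O(sd\log\log d)
 \]
 examples, plus $m$ for each expensive step, plus $sm$ if the phase is expensive. All the classes $V_j$, over all phases, form a decreasing chain. By Lemma \ref{Lem_Code}, there are at most $d\log(1/\gamma)/\Delta$ expensive steps and at most $d\log(1/\gamma')/\Delta$ expensive phases. The total is therefore
 \[
  O\Bigl(\Bigl(\frac{\log L}B+s\Bigr)d\log\log d+\frac{d^2\log^3d}\Delta\Bigr),
 \]
 which gives the theorem.
\end{proof}

The following strengthens \cite[Corollary 59]{HS}, where the conclusion is $\Omega(d)$. It also applies to the no-clash teaching dimension, which is at most the RTD \cite{KSZ}.

\begin{cor}\label{Cor_Quadratic}
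 If classes $V\subseteq\{0,1\}^X$ of VC dimension $d$ have $\RTD(V)=\Omega(d^2)$, then both $\log\Ldim(V)$ and $\log\log|X|$ are $\Omega(d\log d/\log\log d)$.
\end{cor}

\begin{proof}
 Use Theorem \ref{Thm_Upper} with $\varepsilon=1/4$, together with $\Ldim(V)\le\log|V|\le d\log(|X|+1)$.
\end{proof}

\section{Small Classes That Are Hard to Teach}

We now turn to the lower bound.

\begin{thm}\label{Thm_Lower}
 Fix $0<\varepsilon<1$, and suppose $\ell=\log(L/d)$ satisfies $2\le\ell\le d^{1-\varepsilon}$. There is a class $V$ with $\VC(V)\le d$, $|V|\le2^L$, and
 \[
  \TD(V)=\Omega_\varepsilon\bigl(d\ell/\log\ell\bigr).
 \]
\end{thm}

As in \cite{CLW, HS}, a concept is built in levels, and it is changed by storing its current lower part and starting a new one. We control the VC dimension by testing colors against windows of a history. These tests, and the count by middle thirds in Lemma \ref{Lem_Open}, are adapted from Chen, Liang, and Wang \cite{CLW}. The new ingredient is the structure of a level. In the earlier constructions, a level adds $O(1)$ to the teaching bound and multiplies the description length of a concept by at least a constant. Our level is a list of $n$ entries, any one of which, apart from the last, can be discarded. It adds $\Omega(n)$ to the teaching bound and multiplies the description length by only about $n$.

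Fix an integer $J\ge1$. Implied constants in this section may depend on $J$. For a large power of two $a$, put
\[
 p=a^{J+1},\qquad\nu=\log p,\qquad n=p\nu,\qquad t=a^J.
\]
The set of \textit{names} is $N=[p]\times[\nu]$. A \textit{color} is a pair $(i,\xi)$ with $i\in[p]$ and $0\ne\xi\in\mathbb F_2^{\nu+1}$, so there are at most $2p^2$ colors. A \textit{letter} consists of a name and a color. Each $(i,\eta)\in[p]\times\mathbb F_2^{\nu+1}$ defines a \textit{trap}, namely the set of colors $(i,\xi)$ with $\xi\cdot\eta=1$. (These are $p$ copies of the standard integrality gap example for set cover.)

A uniformly random trap contains a given color with probability $1/(2p)$. On the other hand, any $n$ traps miss some color. Indeed, some $i$ is used by at most $\nu$ of them, and some nonzero $\xi$ is orthogonal to the corresponding vectors $\eta$.

\begin{defn}
 A \textit{list} over a set $Q$ is a sequence of at most $n$ entries $(\alpha_j,r_j,\omega_j)$ such that:
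 \begin{itemize}
  \item[(i)] the $\alpha_j$ are distinct names, and $r_j\in Q$;
  \item[(ii)] the \textit{word} $\omega_j$ is a sequence of $\min(n-j,p+1)$ letters, whose names are distinct members of $S_j=N\setminus\{\alpha_1,\dots,\alpha_j\}$.
 \end{itemize}
 We call $r_j$ the \textit{content} of the entry and $(\omega_j,S_j)$ its \textit{history}. A word of length $p+1$ is \textit{full}.

 If the name $\alpha$ occurs in a list $u$ and $c$ is a color, then $u/(\alpha,c)$ is obtained by deleting the entry named $\alpha$ and appending $(\alpha,c)$ to the word of each later entry, unless that word is full.
\end{defn}

The result of a deletion is again a list. If $\omega_j$ is not full, then $S_j$ is exactly the set of names in $\omega_j$.

An \textit{address} is a list $v$ with $n-1$ entries, and its \textit{slot} is the missing name. Suppose $(\omega,S)$ is the history of an entry whose name is the slot of $v$. Extend $\omega$ to a sequence of letters whose names enumerate $S$, and perform these deletions on $v$ in order. Call the result $v/(\omega,S)$. It does not depend on the extension, because after $p+1$ deletions every remaining word is full.

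Put $Q_0=\{0,1\}$. For $q\in[t]$, let $Q_q$ be the set of lists over $Q_{q-1}$ with $n$ entries, and let $A_q$ be the set of addresses over $Q_{q-1}$. Our domain is $X=A_1\times\dots\times A_t$. There are $2^{O(n)}$ histories, so $\log|Q_q|\le n(\log|Q_{q-1}|+O(n))$. As $|A_q|\le|Q_q|$, it follows that
\begin{equation}\label{Eq_Size}
 \log\log|Q_t|=O(t\nu)\qquad\text{and}\qquad\log\log|X|=O(t\nu).
\end{equation}

\begin{defn}
 The \textit{route} of $x\in X$ under $R\in Q_t$ starts at level $t$ with the list $R$. At level $q$, it \textit{visits} the entry of the current list whose name is the slot of $x_q$. Let $(\omega_q,S_q)$ be the history of this entry. The point is \textit{accepted} at level $q$ if $x_q/(\omega_q,S_q)$ equals the part of the list preceding the entry. In that case the route continues with the content of the entry. Otherwise it stops.

 A route accepted at all levels ends at a \textit{terminal bit} in $Q_0$. Its \textit{record} is the sequence $(\omega_q,S_q)_{q\in[t]}$.
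\end{defn}

From a record we form a string, its \textit{transcript}. Read $\omega_1,\dots,\omega_t$ in this order, skipping the first letter of each word. If $\lambda$ is the $(i+1)$st letter of $\omega_q$, write the symbol $(q,i,\lambda,E)$, where $E\subseteq[\nu]$ is defined as follows. Let $q'$ be the highest level below $q$ whose word is full. If $q'$ exists and this symbol is the $j$th one after those of level $q'$, with $j\le p$, put $E=\{l:(j,l)\in S_{q'}\}$. Otherwise put $E=\emptyset$. Thus the $p$ symbols following a full level spell out its set of names.

A transcript has at most $pt$ symbols, all distinct. They come from an alphabet $\Sigma$ with $|\Sigma|\le2p^7$. The color of a symbol is the color of its letter.

Put $W_j=pa^j$ for $0\le j\le J$, so that $W_J=pt$. A \textit{key} is a string over $\Sigma$ of length $2W_j$ for some $j<J$. Assign a trap $H(x,\kappa)$ to each point $x$ and key $\kappa$. The assignment will be chosen in Lemma \ref{Lem_Open}. A transcript \textit{passes at $x$} if, whenever a key $\kappa$ occurs in it as a consecutive substring followed by another symbol, the color of that symbol lies outside $H(x,\kappa)$.

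Define $f_R(x)=1$ if $x$ is accepted at every level, its terminal bit is $1$, and its transcript passes at $x$. Otherwise let $f_R(x)=0$. Let $V_a=\{f_R:R\in Q_t\}$.

\begin{lem}\label{Lem_Hard}
 For every choice of $H$, we have $\TD(V_a)\ge t\lfloor n/(4J)\rfloor$.
\end{lem}

\begin{proof}
 We begin with an observation. If $v\ne v'$ are lists with the same set of names, then there are at most two names $\alpha$ for which $v/(\alpha,c)=v'/(\alpha,c)$ for some color $c$. If the names are ordered differently, fix two that occur in opposite orders. Deleting any other name preserves this difference. If the orders agree, fix a name whose entries differ. Deleting any other name either leaves both entries unchanged or appends the same letter to both words.

 Now fix $R\in Q_t$ and $Y\subseteq X$ with $|Y|<t\lfloor n/(4J)\rfloor$. Put $R_t=R$, and let $R_{q-1}$ be the content of the last entry of $R_q$. The first $n-1$ entries of $R_q$ form the \textit{main address} at level $q$. Say that $x$ \textit{leaves at $q$} if $q$ is the highest level at which $x_q$ is not the main address. Above that level, $x$ is accepted at last entries and collects empty words.

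 Choose $q\in[t]$ at which fewer than $n/(4J)$ points of $Y$ leave, and write $u=R_q$. Each such point $x$ rules out at most three names. One is the slot of $x_q$. If $x$ is not accepted at level $q$, it also rules out the names given by the observation, applied to the two lists compared there. Choose a name $\alpha$ that is not ruled out and is not the last name of $u$. For a color $c$ and an element $r\in Q_{q-1}$, let $u'$ be $u/(\alpha,c)$ followed by an entry with name $\alpha$, content $r$, and empty word. Obtain $R'$ from $R$ by replacing $R_q$ with $u'$.

 A point leaving above $q$ has the same route under $R$ and $R'$, since at those levels only the contents of last entries have changed. Any other $x\in Y$ reaches level $q$ and visits an entry of $u$ not named $\alpha$. If this entry precedes $\alpha$, the route is again unchanged. If it follows $\alpha$, both lists compared at level $q$ undergo the deletion $(\alpha,c)$. By the choice of $\alpha$, the point is accepted there under $R'$ exactly when it is accepted under $R$. The content of its entry is unchanged, and so is the rest of its route.

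 It remains to compare transcripts. The words above level $q$ are empty, so all old symbols are unchanged, and at most one symbol is appended. If $x_q$ is the main address, the word at level $q$ acquires only its first letter, and nothing is appended. So new symbols occur only for points leaving at $q$. Each new symbol has color $c$ and is preceded by at most $J$ keys, which do not depend on $c$. These give fewer than $n$ traps in total. Choose $c$ outside all of them. Then $f_{R'}$ and $f_R$ agree on $Y$, whatever $r$ is.

 Finally, let $x^*$ consist of the main addresses of $R'$. Its transcript is empty, so $f_{R'}(x^*)$ is the bit reached from $r$ by following last entries. Changing this bit does not change $x^*$. We may therefore arrange that $f_{R'}(x^*)\ne f_R(x^*)$. Hence $f_R|_Y$ does not teach $f_R$.
\end{proof}

Put $b=50n$. For $Z\subseteq X$, call a key $\kappa$ \textit{$Z$-open} if some color lies outside $\bigcup_{x\in Z}H(x,\kappa)$. Call a string of distinct symbols \textit{$Z$-admissible} if every key that occurs in it followed by another symbol is $Z$-open. Consecutive substrings of an admissible string are admissible.

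\begin{lem}\label{Lem_Open}
 The assignment $H$ can be chosen so that, for every $Z$ of size $b$, there are at most $2^{O(n)}$ $Z$-admissible strings of length at most $pt$.
\end{lem}

\begin{proof}
 Choose all the traps independently and uniformly. For fixed $Z$, distinct keys are open independently, each with probability at most
 \[
  2p^2\Bigl(1-\frac1{2p}\Bigr)^b\le2p^2e^{-25\nu}\le\frac1{2|\Sigma|^3}.
 \]
 Let $W=W_j$ with $j<J$. A \textit{segment} is a string of $3W$ distinct symbols. Its keys are the $W$ substrings of length $2W$ starting at positions $1,\dots,W$. They are distinct, and each contains the middle third of the segment.

 Put $M=\lceil b\log|X|+\log J\rceil+1$. The probability that some $M$ admissible segments have pairwise disjoint sets of keys is at most
 \[
  |\Sigma|^{3WM}\bigl(2|\Sigma|^3\bigr)^{-WM}\le2^{-M}.
 \]
 Since $J|X|^b2^{-M}<1$, we can fix $H$ so that this happens for no $Z$ and no $j$.

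 Fix $Z$ and take a maximal family of admissible segments with pairwise disjoint sets of keys. Every admissible segment shares a key with this family. That key and its starting position determine the middle third. Hence there are at most $MW^2$ possible middle thirds.

 Let $G_j\ge1$ be the largest number of admissible strings of any one length at most $W_j$. Then $G_0\le|\Sigma|^p=2^{O(n)}$. Consider admissible strings of a fixed length at most $W_{j+1}=aW_j$. If the length is less than $3W_j$, split them into three pieces of length at most $W_j$. Otherwise, everything except the first and last $W_j$ symbols is covered by at most $a$ middle thirds of admissible segments. In either case,
 \[
  G_{j+1}\le G_j^3\,(MW_j^2)^a.
 \]
 By \eqref{Eq_Size}, $a\log(MW_j^2)=O(at\nu)=O(n)$. As $J$ is fixed, $G_J=2^{O(n)}$. Summing over the lengths finishes the proof.
\end{proof}

\begin{lem}\label{Lem_VC}
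 With $H$ as in Lemma \ref{Lem_Open}, $\VC(V_a)=O(n)$.
\end{lem}

\begin{proof}
 Fix $Y\subseteq X$ with $|Y|=m\ge b$. We count the restrictions $f_R|_Y$ having at least $b$ positive points. For each positive point, list the positions of the entries it visits, from level $t$ downward. Choose a positive $z\in Y$ for which this sequence is lexicographically largest, and let $\rho=(\omega_q,S_q)_{q\in[t]}$ be its record. For $x\in Y$, let $q_x$ be the highest level at which $x$ and $z$ have different slots, or $0$ if there is none.

 We claim that $f_R(x)$ is determined by $x$, $z$, and the part $\rho_{\ge q_x}$ of the record at levels at least $q_x$. At a level $q>q_x$, provided it has been accepted so far, $x$ visits the same entry as $z$. It is accepted there exactly when
 \[
  x_q/(\omega_q,S_q)=z_q/(\omega_q,S_q).
 \]
 Suppose this holds for all $q>q_x$. If $q_x=0$, then $x$ has record $\rho$ and terminal bit $1$. Otherwise let $q=q_x$. If the slot of $x_q$ belongs to $S_q$, then $x$ visits a later entry than $z$, so $f_R(x)=0$ by the choice of $z$. If not, $x$ visits an entry of the known list $z_q/(\omega_q,S_q)$, and this list determines its route from level $q$ downward. This proves the claim. It also shows that the record of a positive $x$ agrees with $\rho$ above $q_x$.

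 Let $Z$ consist of $b$ positive points of $Y$ with the smallest values of $q_x$, and let $q^*$ be the largest of these values. A point with $q_x<q^*$ is positive exactly when it lies in $Z$. By the claim, $f_R|_Y$ is therefore determined by $z$, $Z$, and $\rho_{\ge q^*}$.

 Fix $z$ and $Z$. Let $\tau$ be the transcript formed from $\rho_{>q^*}$, treating all lower words as empty. Let $\tau'$ be what remains after deleting its first $p$ symbols (possibly nothing). A full word at a level at most $q^*$ can affect only the first $p$ symbols above that level. So $\tau'$ is a suffix of the transcript of every $x\in Z$. Each of these transcripts passes, and hence $\tau'$ is $Z$-admissible. By Lemma \ref{Lem_Open}, there are $2^{O(n)}$ possibilities for $\tau$.

 We can recover $\rho_{\ge q^*}$ from $\tau$ and the following data:
 \begin{itemize}
  \item[(i)] the length and first letter, if any, of each word above $q^*$;
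  \item[(ii)] the set $S_q$ for the highest full level above $q^*$, if there is one;
  \item[(iii)] the history at level $q^*$, if $q^*\ge1$.
 \end{itemize}
 Indeed, $\tau$ and (i) give all words above $q^*$. A word that is not full determines its set of names, and $\tau$ spells out the set of every full level above $q^*$ except the highest. There are $2^{O(t\nu)}$ choices for (i), and $2^{O(n)}$ for each of (ii) and (iii).

 Including the restrictions with fewer than $b$ positive points, $V_a$ has at most
 \[
  (m+1)\,2^{O(n)}\sum_{i\le b}\binom mi\le(m+1)\,2^{O(n)}(em/b)^b
 \]
 restrictions to $Y$. Since $b=50n$, this is less than $2^m$ once $m$ is a sufficiently large constant multiple of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Lower}]
 If $\ell$ is bounded in terms of $\varepsilon$, take $V=\{0,1\}^d$. So assume that $\ell$, and hence $d$, is large. Let $J=\lceil1/\varepsilon\rceil$. By \eqref{Eq_Size} and Lemmas \ref{Lem_Hard} and \ref{Lem_VC}, there is a constant $C\ge1$ such that
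 \[
  \VC(V_a)\le Cn,\qquad\log|V_a|\le2^{Ct\nu},\qquad\TD(V_a)\ge tn/C
 \]
 for all large $a$. Choose the largest power of two $a$ with $Ct\nu\le\ell$. Then $t=\Theta(\ell/\log\ell)$, and
 \[
  n=\nu t^{1+1/J}\le\ell^{1+1/J}\le d^{1-\varepsilon^2}.
 \]
 In particular, $k=\lfloor d/(Cn)\rfloor\ge1$. Let $V$ be the product of $k$ copies of $V_a$ on disjoint domains. Then $\VC(V)\le d$ and $\log|V|\le d2^\ell=L$. A teaching set for a member of $V$ must teach each of its $k$ components, so $\TD(V)\ge ktn/C=\Omega(d\ell/\log\ell)$.
\end{proof}

\begin{cor}
 There is no $\eta<1$ for which $\RTD(V)=O\bigl(d\log^\eta(2+L/d)\bigr)$ holds for all finite classes of VC dimension $d$ and Littlestone dimension $L$.
\end{cor}

\section{Further Questions}

The following table collects the bounds on $R(d,L)$, up to constants depending on $\varepsilon$, with $\ell=\log(L/d)$.

\begin{center}
 \renewcommand{\arraystretch}{1.4}
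 \begin{tabular}{c|c|c}
  Range & Lower bound & Upper bound \\ \hline
  $2\le\ell\le d^{1/2}$ & $d\ell/\log\ell$ & $d\ell$ \cite{HS} \\
  $d^{1/2+\varepsilon}\le\ell\le d^{1-\varepsilon}$ & $d\ell/\log d$ & $d\ell\log\log d/\log d$ \\
  $\ell\ge d^2$ & $d^2$ \cite{HS} & $d^2$ \cite{HWLW}
 \end{tabular}
\end{center}

\begin{ques}
 Is $R(d,L)=\Theta\bigl(d\min\{d,\ell/\log\ell\}\bigr)$ for all $\ell\ge2$?
\end{ques}

Two features of our upper bound stand in the way. The factor $\log\log d$ is the cost of the samples in Lemma \ref{Lem_Code} when $1/\gamma$ has order $\log d$. The term $d^{3/2+\varepsilon}$ comes from \eqref{Eq_Radius}, where about $\Delta$ perturbations, each of size about $\Delta$, must fit inside one ball. A positive answer would also show that quadratic RTD first becomes possible at $\log L=\Theta(d\log d)$, close to the bound in Corollary \ref{Cor_Quadratic}.

Finally, Zhou, Rong, and Lin \cite{ZRL} give sample compression schemes of size $O(d\log\log|V|)$ for finite classes. It would be interesting to know whether the saving in Theorem \ref{Thm_Upper} is available there as well. Our proof changes the target concept as it proceeds, which a compression scheme is not free to do.

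\end{document}
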